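# Pell's Equation and the Abelian Hidden Subgroup Problem Are in EQP

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact quantum algorithm returns the right answer with probability one, in worst-case polynomial time, using a fixed finite gate set. Integer factoring was recently shown to have such an algorithm. We give exact algorithms for the hidden subgroup problem in $\mathbb Z^d$, for Pell's equation, and for the principal ideal problem in real quadratic orders. The hidden subgroup may have any rank, and no multiple of its index is needed. The algorithms are unconditional and use only NOT, Toffoli and Hadamard gates. They neither verify their answer nor compute a success probability. Instead, they prepare the error of Fourier sampling as a quantum amplitude and cancel it by interference.

## 1 Introduction

Fourier sampling over abelian groups accounts for many of the best-known quantum speedups. It underlies Shor's algorithms [Sho97], Kitaev's algorithm for hidden lattices [Kit95], and Hallgren's algorithms for Pell's equation and the principal ideal problem [Hal07]. All of these can fail. Which of the problems lie in $\mathsf{EQP}$, the error-free class of Bernstein and Vazirani [BV97]?

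Brassard and Høyer [BH97] made Simon's algorithm exact. Mosca and Zalka [MZ04] did the same for discrete logarithms in groups of known order, using rotations whose angles are computed from the input. Imran and Ivanyos [II22] solved the hidden subgroup problem in $\mathbb Z_m^d$ exactly, given the Fourier transform modulo $m$ as a gate. Imran [Imr22] treated order finding when a multiple of the order is supplied. Each of these works in a finite group of known exponent.

The closest result is the recent exact factoring algorithm of OpenAI [OAI26], which uses a fixed gate set and needs no such information. Its proof relies on two features of factoring. A proposed answer can be checked, and the probabilities in order finding can be evaluated once the order is known. Other Fourier sampling problems lack these features. Queries confirm that a candidate is contained in a hidden subgroup, but not that it is the whole subgroup. In Pell's equation the period is irrational, and the standard short certificates for it assume the generalized Riemann hypothesis (GRH); see [Joz03].

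We show that neither feature is needed. Below, an *exact algorithm* is a polynomial-time uniform family of circuits of NOT, Toffoli and Hadamard gates that is correct with probability one.

**Theorem 1 (See Section 5).** Let $d\le n$, and let $H\le\mathbb Z^d$ be generated by vectors of length at most $2^n$. There is an exact algorithm that, given $1^n$ and an oracle $f$ with $f(x)=f(x')\iff x-x'\in H$, outputs the Hermite normal form of $H$.

This covers every finitely generated abelian group. It includes subgroups of infinite index, for which the bounded-error algorithm is due to Kuperberg [Kup25].

Now let $\mathcal O$ be the real quadratic order of discriminant $\Delta$, with fundamental unit $\epsilon>1$ and regulator $R=\ln\epsilon$. For $\Delta=4D$, the least positive solution of $x^2-Dy^2=1$ is $\epsilon$ or $\epsilon^2$. It can have exponentially many digits, so solving Pell's equation means computing $R$. A compact representation of $\epsilon$ then follows classically [BTW95].

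**Theorem 2 (See Section 6.2).** There is an exact algorithm that, given $\Delta$ and $1^p$, outputs $R$ to within $2^{-p}$.

**Theorem 3 (See Section 6.3).** There is an exact algorithm that, given $\Delta$, $1^p$ and invertible ideals $\mathfrak b_1,\dots,\mathfrak b_d$ of $\mathcal O$, outputs the Hermite normal form of
$$H=\{v\in\mathbb Z^d:\ \mathfrak b_1^{v_1}\cdots\mathfrak b_d^{v_d}\text{ is principal}\}.$$
For each basis vector, it also outputs the logarithm of a generator of that ideal, to within $2^{-p}$.

The case $d=1$ is the principal ideal problem. Under GRH, prime ideals of norm $O(\log^2\Delta)$ generate the class group of the field [Bac90], so this group can then be computed exactly too.

To our knowledge, no exact algorithm was known for the problems in Theorems 2 and 3, even with computed rotation angles. The order-finding routine of [OAI26] comes close to Theorem 1 for $d=1$, but we know of no earlier result for general $d$ with unknown exponent.

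### 1.1 Technical Overview

**Cancelling the error.** Let $w$ be the correct answer. Running a bounded-error algorithm, copying its output and running it backwards produces $\sum_u\Pr[u]\,|u\rangle$ on one branch. This differs from $|w\rangle$ by a tiny vector $\chi$. If another circuit produces $\chi$ on one branch, then interference between the two gives $\frac12|w\rangle$. One round of amplitude amplification turns this into $|w\rangle$ [BH97, BHMT02]. See [MZ04, GMW26] for other uses of this last step to remove approximation error.

The difficulty is that $\chi$ depends on $w$. However, $\chi$ is so small that we can afford to guess $w$. We need a guess whose amplitude is exactly $2^{-L}$, and a circuit that, knowing $w$, produces the magnified vector $2^{2L}\chi$.

Adding a branch to adjust a success probability goes back to [JKNN12], and [OAI26] fills in missing probability with uniform guesses. Here we correct amplitudes, so wrong answers can be subtracted even when they cannot be recognized.

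**Guessing without verifying.** In each of our problems, $w$ is the greatest element of a recognizable poset with short chains, such as the subgroups of $H$. In an alternating sum over chains, every other element cancels.

**Magnifying the error.** Fourier sampling fails in two ways. A sample may correlate poorly with a true period $v$. This event is controlled by $(T_v-I)\psi$, where $\psi$ is the sampled state and $T_v$ is the shift by $v$. That vector is supported on a compressible set, so it can be magnified.

Alternatively, many samples may all fail to rule out a false period $v$. This event is controlled by a tensor power of $(I+T_v)\psi$. That vector has norm exactly $\sqrt2$, so it can be amplified exactly. Rounding errors are made so small that they can be prepared entry by entry.

### 1.2 Future Directions

Unit groups of number fields of arbitrary degree have a bounded-error algorithm [EHKS14]. Our guessing step needs a unique description of the answer, and we do not know one for real lattices of growing dimension. We have also made no attempt to optimize running times, which are large polynomials.

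## 2 Preliminaries

**Notation.** All lengths are polynomial in a size parameter $n$, which we take larger than a suitable absolute constant. We write $\log$ for $\log_2$. For real $\theta$, $\|\theta\|$ is the distance from $\theta$ to $\mathbb Z$. We use $|v|$ for Euclidean length and $\|\cdot\|_2$ for the norm of states and operators. *Efficient* means deterministic polynomial time, with access to the input and the oracle. A number is *dyadic* if it lies in $\mathbb Z[i,1/2]$.

**Circuits.** Oracles act by $|x,a\rangle\mapsto|x,a\oplus f(x)\rangle$, with values of known polynomial length. Exact uniform circuits over a finite gate set are equivalent to exact quantum Turing machines [NO09].

We allow the gate $\mathsf S=\mathrm{diag}(1,i)$ in our constructions and remove it at the end. To do so, store real and imaginary parts on one extra qubit. Then $\mathsf S$ becomes a controlled-$Z$ followed by a CNOT, and output probabilities are unchanged.

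**Lattices.** Each subgroup of $\mathbb Z^d$ has a unique basis in Hermite normal form (HNF), computable in polynomial time from any generating set [KB79]. A subgroup is *$\beta$-bounded* if it is generated by vectors of length at most $\beta$, where $\beta\ge1$.

**Fact 4.** A strict chain of $\beta$-bounded subgroups of $\mathbb Z^d$ has at most $(d+1)(1+d\log\beta)$ members.

Indeed, the covolume of each member in its real span lies in $[1,\beta^d]$. Each step up the chain raises the rank or at least halves the covolume.

## 3 Cancelling Errors by Interference

Call a circuit *even* if it has an even number of Hadamard gates. A matrix $A$ is a *block* of a circuit $U$ if
$$A=(I\otimes\langle0\cdots0|)\,U\,(I\otimes|0\cdots0\rangle).$$
The two strings of zeros may differ in length, so vectors and scalars are included.

Let $c$ be an integer power of two, possibly less than $1$. We say $A$ has **cost** $c$ if we can efficiently construct an even circuit with block $A/c$. It has cost $c$ *given $w$* if the construction may take $w$ as an extra input. For an indexed family of matrices, one construction must work for all indices. Cost $c$ implies $\|A\|_2\le c$, but a small norm does not by itself give a small cost.

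The next lemma collects standard facts on block encodings [CW12, BCCKS14, GSLW19]. Similar exact versions appear in [LV26]. The proof is in Appendix A.

**Lemma 5.**

(a) Basis vectors, projectors onto efficiently decidable sets of basis states, and isometries $|x\rangle\mapsto|x,g(x)\rangle$ with $g$ efficient have cost $1$. Costs multiply under products and tensor products, and adjoints preserve them. Cost $c$ implies cost $2c$.

(b) If $A_u$ has cost $c$ for $u\in\{0,1\}^k$, then $\sum_u|u\rangle\langle u|\otimes A_u$ has cost $c$ and $\sum_uA_u$ has cost $2^kc$.

(c) Let $A$ have efficiently computable dyadic entries of modulus at most $\delta$, a power of two. If $A$ is diagonal, it has cost $2\delta$. If $A$ has $2^k$ entries in all, it has cost $2^{k+1}\delta$.

(d) If $A$ has cost $1$, so does $3A-4AA^\dagger A$. In particular, a unit vector of cost $2$ has cost $1$.

Our guessing step is a case of Hall's chain formula for the Möbius function [Hal36]. Signed counting was applied to hidden subgroups, in a different way, in [AK06].

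**Lemma 6.** Let $\mathcal P\subseteq\{0,1\}^\ell$ be an efficiently decidable set with an efficiently decidable strict partial order $\prec$. Suppose chains have at most $k$ elements and $w$ is the greatest element. Then $|w\rangle$ has cost $2^{k(\ell+1)}$.

*Proof.* Sum $(-1)^{r-1}|u_1\rangle$ over all nonempty chains $u_1\prec\dots\prec u_r$. Among chains with $u_1\ne w$, adding or removing $w$ at the top is a sign-reversing involution. The only chain with $u_1=w$ has $r=1$. Hence the sum is $|w\rangle$. Give each chain a unique encoding with $k(\ell+1)$ bits, let all other strings contribute $0$, and apply Lemma 5(b). ∎

**Theorem 7.** Suppose $|w\rangle$ has cost $2^L$ and a vector $\phi$ has cost $1$. Let $\mathrm{Dec}$ be an efficient function on the basis states of the register of $\phi$, and let $\Pi$ project onto those $z$ with $\mathrm{Dec}(z)\neq w$. Suppose that, given $w$,

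- the vector $\Pi\phi$ has cost $2^{-L-1}$, and
- the scalar $1-\|\phi\|_2^2$ has cost $2^{-2L-2}$.

Then an exact algorithm computes $w$.

*Proof.* Let $V|z\rangle=|z,\mathrm{Dec}(z)\rangle$. The vector
$$\pi=(\phi^\dagger\otimes I)V\phi=\sum_z|\phi_z|^2\,|\mathrm{Dec}(z)\rangle$$
has cost $1$. Its error is
$$\chi=|w\rangle-\pi=(1-\|\phi\|_2^2)\,|w\rangle+\|\Pi\phi\|_2^2\,|w\rangle-\big((\Pi\phi)^\dagger\otimes I\big)V\,\Pi\phi .$$
Given $w$, each term has cost $2^{-2L-2}$, so $\chi$ has cost $2^{-2L}$ given $w$.

Run this construction with an arbitrary string $u$ in place of $w$, and let $\chi_u$ be the resulting block. If the construction fails or exceeds its time bound, use a default circuit. Then $\chi_w=2^{2L}\chi$, and
$$(\langle w|\otimes I)\Big(\sum_u|u\rangle\langle u|\otimes\chi_u\Big)|w\rangle=2^{2L}\chi .$$
The left side has cost $2^L\cdot1\cdot2^L$, with no extra input. So $\chi$ has cost $1$, and $|w\rangle=\pi+\chi$ has cost $2$. By Lemma 5(d) it has cost $1$.

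A circuit whose block is the unit vector $|w\rangle$ outputs $w$ with certainty. Applying the first part of Lemma 5(b), with the problem input as the index, gives one circuit for each input length. ∎

## 4 Exact Fourier Sampling

Let $Q=2^q$ with $q\ge4$ even. Put $W=Q/4$ and $\Omega=\{0,\dots,W-1\}^d\subset\mathbb Z_Q^d$. Let $f$ be an efficient function on $\Omega$. The state
$$\psi=W^{-d/2}\sum_{x\in\Omega}|x,f(x)\rangle$$
has cost $1$. The shift $T_v$, which adds $v$ modulo $Q$ to the first register, also has cost $1$.

For $v\in\mathbb Z^d$ with coordinates in $[-W,W]$, define
$$S_v=\{x\in\Omega:\ x+v\notin\Omega\ \text{ or }\ f(x+v)\ne f(x)\},$$
where addition is in $\mathbb Z^d$.

- We call $v$ a **non-period** if $S_v=\Omega$.
- We call $v$ a **$k$-almost period** if each of $S_v$ and $S_{-v}$ has an efficient injective encoding by strings of $d\log W-2k$ bits, with an efficient inverse.

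Let $y=(y_1,\dots,y_m)\in(\mathbb Z_Q^d)^m$ be a tuple of samples, and let $s\le m$.

- We say $y$ **passes** $(v,t)$ if $\|v\cdot y_j/Q\|\le2^{-t}$ for every $j$.
- We say $y$ **misses** $v$ if $\|v\cdot y_j/Q\|\le1/8$ for $s$ consecutive indices $j$.

**Theorem 8.** Suppose $|w\rangle$ has cost $2^L$. Put $s=4(L+dq+n)$, and let $\mathrm{Dec}$ be an efficient function of $m\ge s$ samples. Suppose that, given $w$, we can efficiently do the following.

1. List pairs $(v,t)$, each with encodings showing that $v$ is a $(t+L+n)$-almost period.
2. For any $y$ that passes every listed pair and has $\mathrm{Dec}(y)\ne w$, find a non-period that $y$ misses.

Then an exact algorithm computes $w$.

The rest of this section proves Theorem 8. We use a precision parameter $M=\mathrm{poly}(n)$, chosen after all other parameters.

### 4.1 A Fourier Transform with Dyadic Entries

Let $\omega=\exp(2\pi i/Q)$, and let $F$ be the Fourier transform on $\mathbb Z_Q^{dm}$. A coarser transform with dyadic entries is used in [OAI26]. We need one of arbitrary precision.

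**Lemma 9.** There is a matrix $\tilde F$ of cost $1$ with $\|\tilde F-F\|_2\le2^{-M}$. It is a tensor product over the $dm$ coordinates, and the entries of $\tilde F$ and $\tilde F^\dagger\tilde F$ are dyadic and efficiently computable.

*Proof.* On a coordinate $x$, the standard circuit does the following for $j=q,\dots,1$. It applies a Hadamard gate to the bit of weight $2^{j-1}$. If that bit is now $1$, it multiplies by
$$\zeta=\exp\big(2\pi i\,(x\bmod2^{j-1})/2^j\big),$$
which depends only on untouched bits. Finally it reverses the bit order.

Replace each $\zeta$ by a dyadic $z$ with $|z|\le1$ and $|z-\zeta|\le2^{-M}/(2dmq)$. The resulting diagonal matrix $Z$ has cost $2$ by Lemma 5(c). Applying Lemma 5(d) to $Z/2$ gives a diagonal matrix of cost $1$. Its entries are $z'=z(3-|z|^2)/2$, and entries equal to $1$ are unchanged. Moreover,
$$|z'-\zeta|\le|z-\zeta|+(1-|z|)\le2|z-\zeta|.$$

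Use these matrices in place of the phases. All factors are contractions, so the $dmq$ errors add up to at most $2^{-M}$. Each column of $\tilde F$ is a tensor product of $dmq$ explicit vectors $(|0\rangle\pm z'|1\rangle)/\sqrt2$. Since $q$ is even, the circuit is even, and the entries and inner products of these columns are dyadic and efficiently computable. ∎

From now on, $\Psi=\psi^{\otimes m}$ and $\phi=\tilde F\Psi$. Both have cost $1$.

### 4.2 Filters

Write $T_{v,j}$ for the shift of the $j$th copy of $\psi$. A *filter* is an operator of one of the forms
$$\Gamma=T_{v,j}-I\qquad\text{or}\qquad\Gamma=\prod_{i=j+1}^{j+s}(I+T_{v,i}).$$
We have $F\Gamma=\mathrm{diag}(\hat\Gamma)F$, where $\hat\Gamma(y)$ is $\omega^{v\cdot y_j}-1$ or $\prod_i(1+\omega^{v\cdot y_i})$, respectively.

**Lemma 10.** Let $Y$ be an efficiently decidable set of tuples, with projector $\Pi_Y$. Suppose $|\hat\Gamma|\ge\lambda$ on $Y$, where $\lambda$ is a power of two, and $\Gamma\Psi$ has cost $c$. If $M$ exceeds a fixed polynomial in $d,m,q,|\log c|,|\log\lambda|$, then $\Pi_Y\phi$ has cost $8c/\lambda$.

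*Proof.* Let $D_0$ be diagonal, with entries $1/\hat\Gamma(y)$ on $Y$ and $0$ elsewhere. Then $\Pi_YF=D_0F\Gamma$. Round the nonzero entries to within $2^{-M}$ to get a dyadic matrix $D$. Its entries have modulus at most $2/\lambda$, so it has cost $4/\lambda$.

Put $E=\Pi_Y\tilde F-D\tilde F\Gamma$. Since $\|\Gamma\|_2\le2^m$,
$$\|E\|_2\le2^{-M}(1+2^m+2^m/\lambda).$$
Both $\tilde F$ and $\Gamma$ are tensor products over the $m$ copies, and each factor of $\Gamma$ has at most two nonzero entries per column. So the $Q^{2dm}$ entries of $E$ are dyadic and efficiently computable. By Lemma 5(c), $E$ has cost $4c/\lambda$ once $M$ is large enough.

Both terms of $\Pi_Y\phi=D\tilde F(\Gamma\Psi)+E\Psi$ therefore have cost $4c/\lambda$. ∎

**Lemma 11.** If $v$ is a $k$-almost period, then $(T_v-I)\psi$ has cost $2^{1-k}$. If $v$ is a non-period, then $((I+T_v)\psi)^{\otimes s}$ has cost $2^{s/2}$.

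*Proof.* Let $\psi_S$ be the part of $\psi$ with $x\in S$. The map $x\mapsto x+v$ is a bijection from $\Omega\setminus S_v$ to $\Omega\setminus S_{-v}$ that preserves $f$. Hence
$$(T_v-I)\psi=T_v\psi_{S_v}-\psi_{S_{-v}}.$$
For $S=S_{\pm v}$, prepare the uniform superposition of strings $u$ of length $d\log W-2k$, which is even. Decode $u$ to a point $x$. Project onto the event that $x\in S$ and $x$ encodes to $u$. Erase $u$ using the encoder, and append $f(x)$. This gives $2^k\psi_S$ at cost $1$, which proves the first claim.

For the second claim, note that $x+v\equiv x'\pmod Q$ with $x,x'\in\Omega$ forces $x+v=x'$, because $Q=4W$. So $T_v\psi\perp\psi$ when $v$ is a non-period. Then $\frac12((I+T_v)\psi)^{\otimes2}$ is a unit vector of cost $2$, and it has cost $1$ by Lemma 5(d). Take $s/2$ copies. ∎

*Proof of Theorem 8.* We check the hypotheses of Theorem 7. The entries of $I-\tilde F^\dagger\tilde F$ have modulus at most $2^{1-M}$. By Lemmas 9 and 5(c), the scalar
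$$1-\|\phi\|_2^2=\Psi^\dagger(I-\tilde F^\dagger\tilde F)\Psi$$
has cost $2^{-2L-2}$ for large $M$.

Given $w$, partition the tuples with $\mathrm{Dec}(y)\ne w$ into efficiently decidable classes $Y$ of two kinds.

*Tuples that fail a listed pair.* Classify these by the first $(v,t,j)$ with $\|v\cdot y_j/Q\|>2^{-t}$. On such a class, $|\omega^{v\cdot y_j}-1|\ge2^{-t}$. By Lemmas 10 and 11, $\Pi_Y\phi$ has cost
$$8\cdot2^{1-t-L-n}\cdot2^t=2^{4-L-n}.$$
There are polynomially many such classes, so their sum has cost $2^{-L-2}$.

*The remaining tuples.* Classify these by the non-period $v$ from condition 2 and the first run $j+1,\dots,j+s$ on which it is missed. On such a class,
$$\prod_i|1+\omega^{v\cdot y_i}|\ge(2\cos(\pi/8))^s\ge2^{3s/4}.$$
So $\Pi_Y\phi$ has cost $8\cdot2^{s/2-3s/4}=2^{3-L-dq-n}$.

We run this construction for all pairs $(v,j)$, of which there are at most $2^{dq}m$. If $v$ is not a non-period, its class is empty. Then $D=E=0$ in Lemma 10, and the circuit still has the correct block $0$. The sum over all pairs has cost $2^{-L-2}$.

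Adding the two kinds, $\Pi\phi$ has cost $2^{-L-1}$ given $w$. None of the parameters $c,\lambda$ depends on $M$, so one polynomial $M$ works throughout. ∎

## 5 The Abelian Hidden Subgroup Problem

We need a decoder each of whose failures is explained by a short vector. As in [Kup25], we use lattice reduction. We process one sample at a time so that the length of this vector does not depend on the number of samples.

**Lemma 12.** For $d\ge1$ and a power of two $\beta\ge1$, there are integers $t_0,J=\mathrm{poly}(d,\log\beta)$ with the following property. For every $s$, an efficient procedure maps $\theta_1,\dots,\theta_{Js}\in\mathbb Q^d$ to a subgroup $K\le\mathbb Z^d$. Suppose $H$ has generators $b_i$ with $|b_i|\le\beta$ and $\|b_i\cdot\theta_j\|\le2^{-t_0}$ for all $i,j$. If $K\ne H$, then given the $b_i$ we can efficiently find $v\notin H$ with $|v|\le2^{t_0}$ and $\|v\cdot\theta_j\|\le1/16$ for $s$ consecutive $j$.

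*Proof.* Put $B=2^{d+1}\beta$ and $J=(d+1)(1+d\log B)$. Let $N=2^{t_0}$ be the least power of two with $N\ge16(d+1)B^{d+1}$. We maintain a basis of a subgroup $K$, with vectors of length at most $B$, starting from $K=\mathbb Z^d$.

On reading $\theta$, compute an LLL-reduced basis $c_1,c_2,\dots$ of the lattice
$$\{(v,\ N(v\cdot\theta-a)):\ v\in K,\ a\in\mathbb Z\}.$$
Let $r$ be the last index whose Gram–Schmidt vector has length at most $2\beta$, or $0$ if there is none. Every lattice vector of length at most $2\beta$ is an integer combination of $c_1,\dots,c_r$. Also $|c_i|\le2^{d/2}\cdot2\beta\le B$ for $i\le r$, by [LLL82, (1.7)]. Let $v_i$ consist of the first $d$ coordinates of $c_i$. Replace $K$ by $K'=\langle v_1,\dots,v_r\rangle\le K$. We record three properties.

- *The $v_i$ are independent.* Otherwise Cramer's rule and Hadamard's inequality give an integer relation with coefficients of size at most $B^d$. The same combination of the $c_i$ is a nonzero vector $(0,Na)$ of length at most $(d+1)B^{d+1}<N$. This is impossible.
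- *If $H\le K$, then $H\le K'$.* Each $b_i$ lifts to a lattice vector of length at most $\beta+1\le2\beta$.
- *If $v\in K'$ and $|v|\le B$, then $\|v\cdot\theta\|\le1/16$.* By Cramer's rule, the coefficients of $v$ in the basis $v_i$ have size at most $B^d$. Also $\|v_i\cdot\theta\|\le B/N$. So $\|v\cdot\theta\|\le dB^{d+1}/N$.

By Fact 4, $K$ changes at most $J-1$ times. It is therefore constant during one of the $J$ consecutive batches of $s$ samples. If the final group is not $H$, the group during that batch strictly contains $H$. One of its basis vectors at the start of the batch lies outside $H$, and the third property applies to it throughout the batch. ∎

*Proof of Theorem 1.* By Fact 4, polynomially many vectors of length at most $2^n$ generate $H$. So its HNF $w$ has at most $\ell=\mathrm{poly}(n)$ bits. Put $\beta=2^{\ell+n}$.

Let $\mathcal P$ consist of the HNFs with at most $\ell$ bits that generate subgroups of $H$, ordered by strict inclusion. We decide membership in $\mathcal P$ by checking $f(b)=f(0)$ for each basis vector $b$. These basis vectors have length at most $\beta$. By Fact 4 and Lemma 6, $|w\rangle$ has cost $2^L$ with $L=\mathrm{poly}(n)$.

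Take $t_0,J$ from Lemma 12, and set
$$\log W=2(t_0+L+2n+\log\beta),\qquad m=Js.$$
The decoder applies Lemma 12 to $\theta_j=y_j/Q$ and outputs the HNF of $K$.

List the pairs $(b,t_0)$ for the basis vectors $b$ in $w$. A point of $S_{\pm b}$ has a coordinate among the first or last $\beta$ values of its range. Encode the point by the index of that coordinate, the side, the offset, and the other coordinates. This saves at least
$$\log W-\log\beta-\lceil\log d\rceil-1\ge2(t_0+L+n)$$
bits, so condition 1 of Theorem 8 holds. Every $v\notin H$ with $|v|\le2^{t_0}\le W$ is a non-period, so Lemma 12 gives condition 2. ∎

**Corollary 13.** Given generators of an abelian black-box group with unique encodings, an exact algorithm computes its order and its decomposition into cyclic factors.

*Proof.* The function $v\mapsto\prod_ig_i^{v_i}$ hides the lattice of relations, whose index is at most exponential in the encoding length. Apply Theorem 1 and take the Smith normal form, as in [CM01]. ∎

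## 6 Real Quadratic Orders

Fix a real embedding of $\mathcal O$. Choose $n$ at least as large as $p$, $d$, $2\log\Delta$ and the input length. We allow $d=0$, which is the setting of Theorem 2. Write $\mathfrak b^v=\prod_i\mathfrak b_i^{v_i}$, and define the group
$$\Lambda=\{(v,\ln\alpha):\ \mathfrak b^v=\alpha\mathcal O,\ \alpha>0\}\le\mathbb Z^d\times\mathbb R.$$
Its projection to $\mathbb Z^d$ is $H$, and $(0,z)\in\Lambda$ exactly when $z\in R\mathbb Z$.

A *minimum* of an invertible fractional ideal $\mathfrak b$ is an element $\mu>0$ such that no nonzero element of $\mathfrak b$ is smaller in absolute value under both embeddings. List the minima in increasing order as $(\mu_i)_{i\in\mathbb Z}$. The *marks* of $\mathfrak b$ are the pairs
$$(\mathfrak a_i,\delta_i)=(\mu_i^{-1}\mathfrak b,\ \ln\mu_i).$$
Multiplying $\mathfrak b$ by $\alpha>0$ adds $\ln\alpha$ to each $\delta_i$ and preserves the $\mathfrak a_i$. Also, $(\mathcal O,\delta)$ is a mark of $\mathfrak b^v$ exactly when $(v,\delta)\in\Lambda$.

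We use the following classical facts about Shanks's infrastructure.

**Fact 14 ([Len82, BTW95, Hal07, JW09]).**

(a) We have $2/5\le R\le2^n$, and the class number is at most $2^n$.

(b) Each reduced ideal $\mathfrak a_i$ has a unique description of $O(n)$ bits, and $\delta_{i+1}-\delta_i\le n$.

(c) Given $v$ in binary, a rational $z$, and $1^k$, a deterministic polynomial-time algorithm lists pairs $(\mathfrak a_i,\tilde\delta_i)$ for $\mathfrak b^v$ with $|\tilde\delta_i-\delta_i|\le2^{-k}$. The listed indices form an interval containing every $i$ with $|\delta_i-z|\le2n$.

**Codes.** We need a unique name for each point of $\Lambda$. Let $\gamma=2^{-2n}$. To test an integer $u$ for a vector $v$, run Fact 14(c) at $z=u\gamma$ with error $\gamma/4$. Accept if some listed pair $(\mathcal O,\tilde\delta)$ has $|\tilde\delta-u\gamma|\le3\gamma/4$.

The test accepts if $u\gamma$ is within $\gamma/2$ of some $z$ with $(v,z)\in\Lambda$. It accepts only if $u\gamma$ is within $\gamma$ of such a $z$. The *code* of $(v,z)\in\Lambda$ is the least accepted $u$ with $|u\gamma-z|\le\gamma$. Thus $u$ is a code exactly when $u$ is accepted and $u-1,u-2$ are not.

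An approximation of $z$ to within $\gamma$ yields its code efficiently. Conversely, the code yields $z$ to any precision by Fact 14(c).

### 6.1 The Sampled Function

We use a variant of Hallgren's periodic function [Hal07]. With the marks of $\mathfrak b^v$, define
$$\Phi(v,z)=\big(\mathfrak a_i,\ \lfloor16(z-\delta_i)\rfloor\big)\qquad\text{for }\delta_i\le z<\delta_{i+1}.$$
The *breakpoints* of $\Phi(v,\cdot)$ are the numbers $\delta_i+j/16$ with $0\le j<16(\delta_{i+1}-\delta_i)$. Both $\Phi$ and its breakpoints are $\Lambda$-periodic.

Let $h=2^{-g}$ with $g\ge3n$, and let $W=2^{4g}$. We sample on $\Omega=\{0,\dots,W-1\}^{d+1}$. To compute $f(v,x)$, run Fact 14(c) at $z=xh$ with error $h$. Take the largest listed $i$ with $\tilde\delta_i\le xh$, and output $(\mathfrak a_i,\lfloor16(xh-\tilde\delta_i)\rfloor)$.

**Lemma 15.**

(a) If $xh$ is more than $h$ from every breakpoint of $\Phi(v,\cdot)$, then $f(v,x)=\Phi(v,xh)$.

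(b) If $f(v,x)=f(v',x')$, then $(v-v',z)\in\Lambda$ for some $z$ with $|z-(x-x')h|\le1/10$.

*Proof.* In (a), errors of size $h$ change neither the index nor the floor. In (b), let $\mu,\mu'$ be the two minima used. From $\mu^{-1}\mathfrak b^v=\mu'^{-1}\mathfrak b^{v'}$ we get $(v-v',\ln(\mu/\mu'))\in\Lambda$. The floors agree, so $\ln(\mu/\mu')$ is within $1/16+2h$ of $(x-x')h$. ∎

**Lemma 16.** Let $(v,z)\in\Lambda$ with $|v|,|z|\le1/h$. Let $\rho$ be a power of two with $h\le\rho\le2^{-2k-n}$, where $k\ge0$. If $x_0$ is an integer with $|x_0h-z|\le\rho$, then $(v,x_0)$ is a $k$-almost period.

*Proof.* By symmetry it suffices to encode $S_{(v,x_0)}$. Let $(v',x)$ belong to this set. One bit records which of two cases holds.

First suppose the shifted point leaves $\Omega$. Then some coordinate is within $2^{2g+1}$ of an end of its range. Encoding as in Section 5 saves at least $g\ge\log(1/\rho)$ bits.

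Otherwise, $xh$ is within $\rho+h$ of a breakpoint of $\Phi(v',\cdot)$. If it were not, Lemma 15(a) and periodicity would give
$$f(v'+v,x+x_0)=\Phi(v',\,xh+x_0h-z)=\Phi(v',xh)=f(v',x).$$
Run Fact 14(c) for $v'$ at $\lfloor xh\rfloor$ with error $h$. Round the numbers $\tilde\delta_i+j/16$, for $0\le j\le16n$, to multiples of $h$. One of these polynomially many grid points is within $\rho+3h\le4\rho$ of $xh$.

Encode $(v',x)$ by $v'$, the integer $\lfloor xh\rfloor$, the index of that grid point, and the offset from it. This replaces the $g$ low bits of $x$ by $\log(\rho/h)+O(\log n)$ bits.

In both cases we save at least $\log(1/\rho)-O(\log n)\ge2k$ bits. ∎

Both remaining proofs have an answer $w$ with $|w\rangle$ of cost $2^L$, and in both $R$ can be approximated given $w$. For a parameter $t\ge n$, set
$$A=2L+3n+4,\qquad g=2t+A,\qquad\eta=2^{1-t},\qquad\kappa=2^{A+n}.$$
The *basic list* consists of the pairs $((0,2^j),2)$ for $0\le j\le2t$, and one pair $((0,x_0),t)$ with $|x_0h-R|\le h$. Write each sample as
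$$y_j/Q=(\theta_j,\ h\xi_j),\qquad-\tfrac12\le h\xi_j<\tfrac12.$$

**Lemma 17.** The basic list satisfies condition 1 of Theorem 8. If $y$ passes it, then $|\xi_j|\le2^A$, and $|R\xi_j-k_j|\le\eta$ for integers $k_j$ with $|k_j|\le\kappa$. If also $\gcd(k_1,\dots,k_s)\ne1$, then given $w$ we can efficiently find a non-period that $y$ misses.

*Proof.* Apply Lemma 16 with $z=0$ and $\rho=2^{-A}$ to the pairs $((0,2^j),2)$. Apply it with $z=R$ and $\rho=h$ to the last pair. This gives condition 1.

If $|\sigma|\le1/2$ and $\|2^i\sigma\|\le1/4$ for $0\le i\le2t$, then induction gives $|2^i\sigma|\le1/4$ for all these $i$. With $\sigma=h\xi_j$ we get $|\xi_j|\le2^{A-2}$. Hence
$$\|R\xi_j\|\le\|x_0h\xi_j\|+h|\xi_j|\le2^{-t}+2^{-2t}\le\eta .$$
The nearest integer $k_j$ satisfies $|k_j|\le R\,2^{A-2}+\eta\le\kappa$, and it can be computed given $w$.

Let $G$ be the gcd. Put $\alpha=1/2$ if $G=0$, and $\alpha=\lfloor G/2\rfloor/G$ if $G\ge2$. Then $\alpha\in[1/3,1/2]$ and $\alpha k_j\in\mathbb Z$ for $j\le s$. Choose an integer $x$ with $|xh-\alpha R|\le h$.

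The distance from $xh$ to $R\mathbb Z$ is at least $R/3-h>1/10$. So $(0,x)$ is a non-period by Lemma 15(b). For $j\le s$ we have $\|xh\xi_j\|\le\eta+h2^A\le1/8$. ∎

### 6.2 Pell's Equation

*Proof of Theorem 2.* Take $d=0$. Let $c(k)$ be the code of $kR$, and let $w=c(1)$.

**The guess.** Let $\mathcal P$ be the set of codes $u$ with $1/4\le u\gamma\le2^{n+1}$. It contains $w$, and each element is $c(k)$ for some $1\le k\le2^{n+3}$. Declare $c(k)\prec c(k')$ when $k'$ is a proper divisor of $k$.

This order is efficiently decidable. For $u=c(k)$, $u'=c(k')$ and any integer $a\ge0$,
$$\big|u-au'-(k-ak')R/\gamma\big|\le1+a .$$
Both $u'$ and $R/\gamma$ are at least $2^{2n-2}$. Hence $u\prec u'$ exactly when the integer $a$ nearest to $u/u'$ satisfies $a\ge2$ and $|u-au'|\le2^{n+4}$.

Chains have at most $n+4$ elements, and $w$ is the greatest element. By Lemma 6, $|w\rangle$ has cost $2^L$ with $L=O(n^2)$.

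**The decoder.** Take $t=2A+4n$, $m=s$, and the basic list. The decoder proceeds as follows, returning a default string if any step fails.

1. Choose $j_0$ maximizing $|\xi_{j_0}|$.
2. By continued fractions, replace each $|\xi_j/\xi_{j_0}|$ by the fraction of denominator at most $\kappa$ that lies at distance less than $1/(2\kappa^2)$.
3. Let $k$ be the least common multiple of the reduced denominators.
4. Output the code $u$ with $\big|u\gamma-k/|\xi_{j_0}|\big|\le2\gamma$.

Suppose $y$ passes the list and $\gcd(k_1,\dots,k_s)=1$. Then $|k_{j_0}|=\max_j|k_j|\ge1$, and
$$\Big|\,|\xi_j/\xi_{j_0}|-|k_j/k_{j_0}|\,\Big|\le\frac{2\eta}{|k_{j_0}|-\eta}\le4\eta<\frac1{2\kappa^2}.$$
So step 2 recovers the fractions $|k_j/k_{j_0}|$, and step 3 gives $k=|k_{j_0}|$. The number $k/|\xi_{j_0}|$ is within $2\eta R\le\gamma$ of $R$, so the output is $w$.

Thus a passing tuple with the wrong output has gcd different from $1$, and Lemma 17 gives condition 2 of Theorem 8. Finally, $|w\gamma-R|\le\gamma\le2^{-p}$. ∎

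### 6.3 The Principal Ideal Problem

*Proof of Theorem 3.* First run Theorem 2, so that $R$ is available to any precision.

**The guess.** Since $\mathbb Z^d/H$ embeds in the class group, $H$ has index at most $2^n$. Describe a subgroup $K\le H$ of index at most $2^n$ by its HNF basis, together with the least nonnegative code for each basis vector. The basis vectors have length at most $\beta=2^{2n}$.

These descriptions are unique and efficiently recognizable. A code for $(v,z)$ certifies that $v\in H$. A nonnegative code is the least one exactly when the code of $(v,z-R)$ is negative. Chains under inclusion have at most $n+1$ members. By Lemma 6, the description $w$ of $H$ gives a vector $|w\rangle$ of cost $2^L$, with $L=\mathrm{poly}(n)$.

Let $(v_i,z_i)\in\Lambda$ be the points named in $w$. They satisfy $|z_i|\le R$.

**The list.** Take $t_0,J$ from Lemma 12, and set
$$C=\kappa^{2+\log\kappa},\qquad t=t_0+\log(\kappa C)+4n,\qquad m=Js.$$
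Extend the basic list by pairs $((v_i,x_i),t)$ with $|x_ih-z_i|\le h$. Lemma 16 gives condition 1 for these pairs.

Suppose $y$ passes the list. Then $\|v_i\cdot\theta_j+z_i\xi_j\|\le\eta$, and therefore
$$\|v_i\cdot\theta_j+k_jz_i/R\|\le2\eta\qquad\text{for all }i,j.\tag{1}$$

**The decoder.** The decoder knows $R$, so it can compute the $k_j$. By Lemma 17, we need only consider the case $\gcd(k_1,\dots,k_s)=1$.

A greedily chosen subset of at most $1+\log\kappa$ of these integers already has gcd $1$. Repeated use of the extended Euclidean algorithm gives integers $\lambda_j$ with $\sum_j\lambda_jk_j=1$ and $\sum_j|\lambda_j|\le C$. Put
$$\theta^*=\sum_j\lambda_j\theta_j,\qquad\theta_j'=\theta_j-k_j\theta^* .$$
By (1),
$$\|v_i\cdot\theta^*+z_i/R\|\le2C\eta,\qquad\|v_i\cdot\theta_j'\|\le4\kappa C\eta\le2^{-t_0}.\tag{2}$$
The decoder applies Lemma 12 to the $\theta'_j$ and obtains a subgroup $K$. For $v\in\mathbb Z^d$, write $z(v)=-R\,\{v\cdot\theta^*\}$, where the braces denote the fractional part.

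If $K=H$, then (2) shows that $z(v_i)$ is within $2C\eta R\le\gamma/2$ of $z_i+R\mathbb Z$. The decoder finds the code there, moves by multiples of $R$ to the least nonnegative code, and outputs $w$.

If $K\ne H$, then given $w$, Lemma 12 yields $v\notin H$ with $|v|\le2^{t_0}\le W$ and $\|v\cdot\theta'_j\|\le1/16$ for $s$ consecutive $j$. Choose an integer $x$ with $|xh-z(v)|\le h$. By Lemma 15(b), $(v,x)$ is a non-period. Since $|R\xi_j-k_j|\le\eta$, the number $xh\xi_j$ is within $\eta+h2^A$ of $-k_j\,v\cdot\theta^*$ modulo $1$. So for those $j$,
$$\|v\cdot\theta_j+xh\xi_j\|\le\|v\cdot\theta_j'\|+\eta+h2^A\le1/8 .$$
Thus $y$ misses $(v,x)$, which gives condition 2. Theorem 8 computes $w$, and its codes give the required logarithms to within $\gamma\le2^{-p}$. ∎

## A Missing Proofs From Section 3

*Proof of Lemma 5.*

(a) Efficient functions can be computed reversibly with clean workspace. For a projector, write non-membership into an ancilla. For products and tensor products, give each factor its own ancillas. For adjoints, invert the circuit, using $\mathsf S^{-1}=\mathsf S^3$. Finally, $1/2$ is a block of two Hadamard gates, so any cost can be doubled.

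(b) Pad the circuits $U_u$ to a common width and length, and route oracle gates through fixed wires. There are then polynomially many *slots*, each consisting of a time, a gate and a position. For each slot, reversibly compute from $u$ whether $U_u$ uses it. Apply the gate controlled on this bit, and uncompute the bit. Controlled NOT, Toffoli, $\mathsf S$ and oracle gates are easily built with clean ancillas.

For a Hadamard slot, use controlled swaps to direct an uncontrolled Hadamard gate either to its target or to one shared dummy qubit. Add an unused slot if necessary, so that the number of Hadamard slots is even. Since $U_u$ is even, the dummy receives an even number of Hadamard gates and returns to $|0\rangle$.

This implements $\sum_u|u\rangle\langle u|\otimes U_u$ with an even circuit, which proves the first claim. For the second, apply Hadamard gates to the $k$ index qubits before and after, and treat those qubits as ancillas. The resulting block is $2^{-k}\sum_uA_u/c$.

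(c) Choose $k_0$ so that $2^{k_0}\delta$ is an integer and $2^{k_0}a$ is a Gaussian integer for every entry $a$. Then $2^{k_0}a$ is an explicit sum of $2^{k_0+1}\delta$ terms from $\{0,\pm1,\pm i\}$, each of cost $1$. By (b), $a$ has cost $2\delta$. The first part of (b) now handles diagonal matrices. The second part handles the sum $A=\sum_{x,y}A_{yx}|y\rangle\langle x|$.

(d) Let $A$ be a block of $U$. Let $P_0$ and $P_1$ project onto the zero strings at the input and the output. The circuit
$$-U(2P_0-I)\,U^\dagger(2P_1-I)\,U$$
is even. Expanding the product shows that its block is $3A-4AA^\dagger A$. If $A=u/2$ for a unit vector $u$, this block equals $u$. ∎
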